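\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Qu}{\breve{\Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ab}{ab}

\title{Absolutely simple abelian varieties with everywhere good reduction over a positive proportion of quadratic fields}
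\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $g\equiv 6 \pmod 8$, we construct infinitely many absolutely simple abelian varieties of dimension $g$ over $\Q$, each of which has everywhere good reduction over a positive proportion of the real quadratic fields and of the imaginary quadratic fields. They are Prym varieties of curves $y^4=f(x)$, where $f$ has square discriminant. We control their reduction at large primes by letting the roots of $f$ collide only in pairs, and at small primes, including $2$, by gluing a few explicit curves. We also show that the congruence on $g$ is necessary for Prym varieties of this shape.

\medskip\noindent\textit{Keywords:} Everywhere good reduction, quadratic fields, Prym varieties.

\noindent\textit{2020 Math.\ Subj.\ Classification:} 11G10, 11G30, 11R11, 14H40.
\end{abstract}

\tableofcontents

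\section{Introduction}

\subsubsection*{Abelian varieties with everywhere good reduction}

A theorem of Fontaine \cite{Fon} and Abrashkin \cite{Abr} says that every non-zero abelian variety over $\Q$ has a prime of bad reduction. The same is true over some other fields of small discriminant (see \cite{BK} for recent results), but it fails already in degree two: Tate found an elliptic curve with everywhere good reduction over $\Q(\sqrt{29})$. One would therefore like to know which fields carry such abelian varieties, and in which dimensions \cite[Question 1.2]{Dem}. Since one can always take products, the interesting case is that of absolutely simple varieties.

Over quadratic fields, most of what is known concerns dimensions $1$ and $2$. Building on a criterion of Setzer \cite{Set}, Clemm and Trebat-Leder \cite{CTL} showed that $\gg X/\sqrt{\log X}$ quadratic fields of absolute discriminant at most $X$ carry an elliptic curve with everywhere good reduction. For curves with rational $j$-invariant, Matschke and Mudigonda \cite{MM} deduced from the $abc$ conjecture that this is the true order of magnitude. Shimura \cite[\S 7.7]{Shi} obtained abelian varieties over real quadratic fields from modular forms with quadratic character, without control on the dimension. Demb\'el\'e and Kumar \cite{DK} found explicit abelian surfaces.

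The strongest way in which Fontaine's theorem can fail in degree two is that an abelian variety \emph{defined over $\Q$} acquires everywhere good reduction over a quadratic field $F$. It then does so over every quadratic field having the same completions as $F$ at its bad primes, and hence over a positive proportion of quadratic fields. Kida \cite{Kid} proved that no elliptic curve behaves in this way. The Weil restriction of Tate's curve does, but it is not absolutely simple. D\k{a}browski and Sadek \cite{DS} constructed infinitely many absolutely simple surfaces with this property, using Igusa invariants and Mestre's algorithm. These tools are specific to genus $2$, and we know of no absolutely simple example of larger dimension in the literature.

In this paper we show that the dimension is unbounded.

\begin{theorem}[= Theorem \ref{thm:main}]\label{thm:intro}
Let $g$ be a positive integer with $g\equiv 6\pmod 8$. There are infinitely many abelian varieties $A/\Q$ of dimension $g$, pairwise non-isogenous over $\Qbar$, with the following properties.
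\begin{enumerate}[itemsep=0pt]
\item We have $\End(A_{\Qbar})=\Z[i]$. In particular, $A$ is absolutely simple.
\item There is an odd squarefree integer $M_A$ such that $A$ has everywhere good reduction over $\Q(\sqrt d)$ for every squarefree multiple $d$ of $M_A$, positive or negative, with $d\equiv 3\pmod 4$.
\end{enumerate}
\end{theorem}

\begin{corollary}[= Corollary \ref{cor:density}]
Let $g\equiv 6\pmod 8$ and $k$ be positive integers. When ordered by absolute discriminant, a positive proportion of the real quadratic fields, and of the imaginary quadratic fields, carry at least $k$ absolutely simple abelian varieties of dimension $g$ with everywhere good reduction, pairwise non-isogenous over $\Qbar$.
\end{corollary}

\subsubsection*{Removing ramification with a square discriminant}

Our varieties are the Prym varieties $P_f$ of the curves $y^4=f(x)$ over their quotients $z^2=f(x)$. We use a principle familiar from Frey curves and their higher-dimensional analogues \cite{Dar}. When a member of a family degenerates modulo $p$, inertia acts by a power of a fixed local monodromy, and the exponent is the valuation of the discriminant. Ramification therefore drops when the discriminant is a perfect power. For $P_f$, the monodromy around a double root has order $4$. A square discriminant leaves inertia of order at most $2$, which a ramified quadratic extension removes.

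This says nothing about the prime $2$, nor about primes at which three roots collide. The proof of Theorem \ref{thm:intro} has three steps.
\begin{enumerate}[leftmargin=1.7cm]
\item[\textbf{Step 1:}] \textbf{Local models.} Introduce a family of polynomials with square discriminant, parametrised by an open subset of affine space. For every prime $p$, find a $p$-adic member whose Prym variety has the required reduction.
\item[\textbf{Step 2:}] \textbf{Simplicity.} Show that open conditions at finitely many further primes force the geometric endomorphism ring to be $\Z[i]$.
\item[\textbf{Step 3:}] \textbf{Approximation.} Find a rational member which meets all these conditions, and which has no triple root modulo any remaining prime.
\end{enumerate}

\subsubsection*{Local results and the congruence on the dimension}

Most of the work lies in Step 1. A polynomial of large degree whose roots lie in a fixed quadratic field must have many congruent roots at small primes. We arrange these roots in nested clusters of odd size, in the sense of \cite{DDMM}. The curve then degenerates to a curve of compact type, and it is enough to treat each component separately (Proposition \ref{prop:glue}). At $2$, every component that we need is obtained from one of two explicit curves of genus $3$ (\S\ref{sec:two}).

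At odd primes, the reduction of superelliptic curves is described in general in \cite{BW,Sup}. We need only simple cases, which we prove directly. At one auxiliary prime, all the roots lie in a cluster of half-integral depth, as they do at the bad primes of the curves of \cite{DS}. Step 2 combines the description of the monodromy in \cite{McM} with an argument on reflection groups in the spirit of \cite{CT}, and with Serre's form of Hilbert's irreducibility theorem \cite[\S 10.6]{SerMW}.

We do not treat dimensions $g\not\equiv 6\pmod 8$, nor varieties with geometric endomorphism ring $\Z$. The following result shows that the congruence cannot be relaxed in our setting, where $g=\deg f-2$.

\begin{proposition}[= Corollary \ref{cor:sharp}]
Let $f\in\Q[x]$ be separable, of positive degree divisible by $4$. If $P_f$ has everywhere good reduction over a quadratic field, then $8$ divides $\deg f$.
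\end{proposition}

\section{Background and notation}

\subsection{Notation}

By a \emph{strict local field} we mean a complete discretely valued field $L$ of characteristic $0$, whose residue field $\kappa$ is algebraically closed of characteristic $p>0$. We write $\OO$ for its ring of integers. We denote by $\Qu_p$ the completion of the maximal unramified extension of $\Q_p$, and by $\breve F_v$ the analogous field for a finite place $v$ of a number field $F$. An abelian variety over $F$ has good reduction at $v$ if and only if it has good reduction over $\breve F_v$.

A curve given by an affine equation is always understood to be its smooth projective model. In the rest of this section, $L$ is a strict local field.

\subsection{Abelian ranks of N\'eron models}

Let $A/L$ be an abelian variety. The identity component of the special fibre of its N\'eron model is an extension of an abelian variety by a linear group. The dimension of that abelian variety is the \emph{abelian rank} $\ab(A)$. It is invariant under isogeny and additive on products, and $\ab(A)=\dim A$ if and only if $A$ has good reduction \cite[\S\S 7.3--7.4]{BLR}.

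\begin{definition}
Let $C/L$ be a smooth projective geometrically connected curve. A \emph{component} of $C$ is a discrete valuation on $L(C)$ which extends that of $L$, has the same value group, and has as residue field the function field of a curve over $\kappa$. The genus of that function field is the \emph{genus} of the component.
\end{definition}

\begin{remark}\label{rmk:plane}
Suppose that $G\in\OO[X,Y]$ is an irreducible equation for $C$, and that its reduction $\overline G\in\kappa[X,Y]$ is irreducible. Then a uniformiser of $L$ generates a prime ideal of $\OO[X,Y]/(G)$. Localising at this ideal gives a component of $C$, whose genus is the geometric genus of $\overline G=0$.
\end{remark}

\begin{lemma}\label{lem:abrank}
If $C$ has distinct components of genera $g_1,\dots,g_t$, then $\ab(\Jac C)\ge g_1+\dots+g_t$.
\end{lemma}

\begin{proof}
For each component, choose a function on $C$ whose residue is transcendental over $\kappa$. The normalisation of $\mathbb P^1_{\OO}$ in $L(C)$ along this function is a model on which the component appears in the special fibre. Let $\mathcal C$ be a regular model dominating these $t$ models. The given components are irreducible components of $\mathcal C_\kappa$ of multiplicity one. By Raynaud's theorem \cite[Theorem 9.5/4]{BLR}, the identity component of the N\'eron model of $\Jac C$ is $\Pic^0_{\mathcal C/\OO}$. Its special fibre surjects onto the product of the Jacobians of the normalised irreducible components of $\mathcal C_\kappa$ \cite[\S 9.2]{BLR}.
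\end{proof}

\subsection{Good reduction in families}

\begin{lemma}\label{lem:open}
Let $T/L$ be a smooth connected variety and $\mathcal A\to T$ an abelian scheme. The set of $t\in T(L)$ such that $\mathcal A_t$ has good reduction is open for the valuation topology.
\end{lemma}

\begin{proof}
Choose a polarisation of $\mathcal A$ and a large prime $\ell\ne p$. Polarised abelian schemes of the same dimension and degree, with a level $\ell$ structure, have a fine moduli scheme $\mathcal M$ which is quasi-projective over $\OO$ \cite[Theorem 7.9]{MFK}. Let $T'\to T$ be the finite \'etale cover parametrising level structures on $\mathcal A$, and let $\varphi:T'\to\mathcal M$ be the classifying map.

If $\mathcal A_t$ has good reduction, then its $\ell$-torsion is $L$-rational, so $t$ lifts to some $t'\in T'(L)$. The polarisation and the level structure extend to the N\'eron model, so $\varphi(t')\in\mathcal M(\OO)$. The converse is clear. Thus the set in question is the image in $T(L)$ of $\varphi^{-1}(\mathcal M(\OO))$. It is open, because $\mathcal M(\OO)$ is open in $\mathcal M(L)$ and $T'(L)\to T(L)$ is a local homeomorphism.
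\end{proof}

\section{Construction of the Prym varieties}

We first define the Prym variety attached to a rational function, and then introduce the family used in the rest of the paper.

\subsection{Prym varieties of cyclic quartic covers}

\begin{definition}
Let $K$ be a field of characteristic $0$, and let $f\in K(x)$ be a non-square in $\overline K(x)$. We consider the curves
\[
C_f: y^4=f(x)\qquad\text{and}\qquad D_f: z^2=f(x).
\]
Let $\sigma$ be the involution $y\mapsto -y$ of $C_f$, whose quotient is $D_f$. We put $P_f=(1-\sigma)\Jac C_f$.
\end{definition}

The Jacobian of $C_f$ is isogenous to $P_f\times\Jac D_f$. Over a strict local field, we therefore have
\begin{equation}\label{eq:ab}
\ab(P_f)=\ab(\Jac C_f)-\ab(\Jac D_f).
\end{equation}
The isomorphism class of $P_f$ does not change if we multiply $f$ by a fourth power in $K(x)^\times$, or apply a M\"obius transformation over $K$ to $x$. The automorphism $y\mapsto iy$ gives an action of $\Z[i]$ on $P_f$ over $K(i)$. If $f$ is a separable polynomial of degree $n\equiv 0\pmod 4$, then $C_f$ and $D_f$ have genera $3n/2-3$ and $n/2-1$, so $\dim P_f=n-2$.

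In odd degree, the leading coefficient can be prescribed.

\begin{lemma}\label{lem:lead}
Let $f\in K[x]$ be separable of odd degree $m$ and split over $K$, and let $c\in K^\times$. There is a monic separable polynomial $h$ of degree $m$, split over $K$, such that $P_{ch}\simeq P_f$.
\end{lemma}

\begin{proof}
Let $c_0$ be the leading coefficient of $f$, and put $\lambda=(c/c_0)^m$. The leading coefficient of $f(\lambda x)$ is $c\,(c/c_0)^{m^2-1}$, and $4$ divides $m^2-1$.
\end{proof}

\subsection{A family with square discriminant}\label{sec:family}

We fix a positive integer $n\equiv 0\pmod 8$, and put $g=n-2$. We also fix a prime $q\equiv 5\pmod{24}$.

\begin{definition}
For $u=(s_1,t_1,\dots,s_{n/2},t_{n/2})\in\mathbb A^n$, we put
\[
f_u(x)=\prod_{j=1}^{n/2}\bigl((x-s_j)^2-q\,t_j^2\bigr).
\]
We let $U\subset\mathbb A^n_\Q$ be the open subset on which $f_u$ is separable. The varieties $P_u=P_{f_u}$ are the fibres of an abelian scheme $\mathcal P\to U$ of relative dimension $g$.
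\end{definition}

If $u\in U(\Q)$, then the Galois group of $f_u$ is generated by a product of $n/2$ disjoint transpositions, so $\disc f_u$ is a square. Over $\CC$, the roots $s_j\pm t_j\sqrt q$ identify $U$ with the space of $n$ distinct ordered points of the affine line.

\begin{definition}
For a prime $p$, we put $K_p=\Q_p(\sqrt q)$ and $L_p=\Qu_p(i,\sqrt q)$.
\end{definition}

Since $q\equiv 5\pmod 8$, the field $K_2=\Q_2(\sqrt{-3})$ is unramified over $\Q_2$. Therefore
\[
L_2=\Qu_2(i),\qquad L_q=\Qu_q(\sqrt q),\qquad L_p=\Qu_p\quad\text{for }p\ne 2,q.
\]

\section{Reduction types of the Prym varieties}

This section contains the local part of the argument. We prove two statements. The first will be applied at all but finitely many primes, and the second at the others.

\begin{theorem}\label{thm:twins}
Let $p$ be odd. Let $f$ be a monic separable polynomial of degree $n$, whose roots lie in the ring of integers of $\Qu_p$. Assume that its reduction $\overline f$ has a simple root, and no root of multiplicity at least $3$. Then $P_f$ has good reduction over $\Qu_p(\sqrt p)$.
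\end{theorem}

\begin{theorem}\label{thm:local}
For every prime $p$, there is some $u_p\in U(\Q_p)$ such that $P_{u_p}$ has good reduction over $L_p$.
\end{theorem}

\subsection{Reduction in odd residue characteristic}

\begin{lemma}\label{lem:tame}
Let $L$ be a strict local field with $p$ odd. Let $f=\prod_j(x-a_j)^{m_j}$, where the $m_j$ are odd and the $a_j\in\OO$ have distinct reductions. Then $P_f$ has good reduction.
\end{lemma}

\begin{proof}
The divisor of $f$ on $\mathbb P^1_\OO$ is supported on disjoint sections, and $4$ is invertible in $\OO$. Hence the normalisation of $\mathbb P^1_\OO$ in $L(C_f)$ is smooth over $\OO$. So $\Jac C_f$ has good reduction, and so does its subvariety $P_f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twins}]
We work over $L=\Qu_p(\sqrt p)$. Let $\delta$ be the number of double roots of $\overline f$, so that $n-2\delta>0$.

The equation $z^2=f(x)$, together with the usual chart at infinity, defines a semistable model of $D_f$. Its special fibre is irreducible, with $\delta$ nodes. By \cite[\S\S 9.2 and 9.7]{BLR},
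\[
\ab(\Jac D_f)=n/2-1-\delta.
\]

We now exhibit $\delta+1$ components of $C_f$, using Remark \ref{rmk:plane}. As $\overline f$ has a simple root, the polynomial $y^4-\overline f(x)$ is irreducible. The corresponding cover of the line is totally ramified above each simple root, has two points of index $2$ above each double root, and is unramified at infinity. Its genus is $3n/2-2\delta-3$.

Next, let $\alpha,\alpha'$ be two roots of $f$ with the same reduction. Since they lie in $\Qu_p$, we have $\alpha'-\alpha=p^e\nu$, with $\nu$ a unit and $e$ a positive \emph{integer}. The substitution
\[
x=\alpha+p^e\nu X,\qquad y=(\sqrt p)^{\,e}\,Y
\]
gives an integral equation which reduces to $Y^4=cX(X-1)$, with $c\in\kappa^\times$. This is a component of genus $1$, on which $x$ has constant residue $\overline\alpha$. On the first component the residue of $x$ is transcendental, so the $\delta+1$ components are distinct.

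Lemma \ref{lem:abrank} and \eqref{eq:ab} give
\[
\ab(P_f)\ge(3n/2-2\delta-3)+\delta-(n/2-1-\delta)=n-2=\dim P_f.\qedhere
\]
\end{proof}

\subsection{Two Prym surfaces in residue characteristic 2}\label{sec:two}

In both lemmas below, $C_f$ has genus $3$ and $D_f$ has genus $1$, so $P_f$ is a surface.

\begin{lemma}\label{lem:A}
Let $f=x^3+1$. Then $P_f$ has good reduction over $L_2$.
\end{lemma}

\begin{proof}
For $\zeta\in\{1,i\}$, put $x=2X$ and $y=\zeta(1+2Y)$. The equation $y^4=x^3+1$ becomes
\[
(Y^2+Y)+2(Y^2+Y)^2=X^3,
\]
which reduces to the elliptic curve $Y^2+Y=X^3$. We obtain two components of genus $1$. They are distinct, because $y-1$ has the valuation of $2$ on the first and the valuation of $i-1$ on the second. Hence $\ab(\Jac C_f)\ge 2$.

The equation $z^2=x^3+1$ has discriminant $-2^43^3$. Its normalised valuation in $L_2$ is $8$, which is not divisible by $12$. So $D_f$ has bad reduction, and $\ab(\Jac D_f)=0$. We conclude by \eqref{eq:ab}.
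\end{proof}

\begin{lemma}\label{lem:B}
Let $\phi=\dfrac{x^2-81^2q}{x^2-q}$. Then $P_\phi$ has good reduction over $L_2$.
\end{lemma}

\begin{proof}
Recall that $i$ and $\sqrt q$ belong to $L_2$. The equation $y^4=\phi$ reads $x^2(y^4-1)=q(y^4-81^2)$. With $w=x(y^4-1)/\sqrt q$, it becomes
\[
w^2=(y^4-1)(y^4-81^2).
\]
The functions $z=y^2$ and $Z=yw$ define a map from $C_\phi$ to the genus $2$ curve
\[
H:\ Z^2=z(z^2-1)(z^2-81^2),
\]
on which $\sigma$ induces the hyperelliptic involution. Therefore $P_\phi$ is isogenous to $\Jac H$.

Put $W=z+81/z$ and $Z_\pm=Z(z\pm9)/z^2$. We have
\[
(z^2-1)(z^2-81^2)=z^2(W^2-82^2)\qquad\text{and}\qquad (z\pm9)^2=z(W\pm18),
\]
so $H$ maps to the two elliptic curves
\[
E_\pm:\ Z_\pm^2=(W\pm18)(W^2-82^2).
\]
The differentials $dW/Z_\pm$ pull back to $(z\mp9)\,dz/Z$, which are linearly independent. Thus $\Jac H$ is isogenous to $E_+\times E_-$. As $i\in L_2$, the substitution $W\mapsto-W$ shows that $E_+\simeq E_-$.

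Finally, setting $W=82+16X$ and $Z_-=64Y+32X$ gives the equation
\[
Y^2+XY=X^3+14X^2+41X
\]
for $E_-$. Its discriminant is $5^4\cdot41^2$, which is odd.
\end{proof}

\subsection{Gluing along clusters of odd size}

The next result replaces a root of odd multiplicity by a small cluster of simple roots.

\begin{proposition}\label{prop:glue}
Let $L$ be a strict local field, let $c\in L^\times$, and let $a_1,\dots,a_t\in L$ be distinct. Let $h_1,\dots,h_t\in L[x]$ be monic and separable, of odd degrees $m_1,\dots,m_t$. Put
\[
F_0=c\prod_j(x-a_j)^{m_j},\qquad
c_j=c\prod_{k\ne j}(a_j-a_k)^{m_k},\qquad
F_\eps=c\prod_j\eps^{4m_j}\,h_j\Bigl(\frac{x-a_j}{\eps^4}\Bigr).
\]
Assume that $P_{F_0}$ and all the $P_{c_jh_j}$ have good reduction. Then, for every sufficiently small $\eps\in L^\times$, the polynomial $F_\eps$ is separable and $P_{F_\eps}$ has good reduction.
\end{proposition}

\begin{proof}
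The roots of $F_\eps$ are the $a_j+\eps^4\rho$ with $h_j(\rho)=0$. They are distinct for all but finitely many $\eps$. Let $T\subset\mathbb A^1_L$ be the open subset consisting of $0$ and of the $\eps$ for which they are distinct. We show that the family $P_{F_\eps}$ extends to an abelian scheme over $T$. This part of the argument takes place in characteristic $0$.

Let $\mathcal B$ be the blow-up of $\mathbb P^1\times T$ along the ideals $(x-a_j,\eps^4)$. Its fibre at $\eps=0$ consists of a main line with coordinate $x$, and of $t$ further lines with coordinates $X_j=(x-a_j)/\eps^4$. The $j$-th line meets the main line at the node $x=a_j$, $X_j=\infty$. Let $\mathcal C$ be the normalisation of $\mathcal B$ in the extension $y^4=F_\eps$.

The function $F_\eps$ restricts to $F_0$ on the main line, and $F_\eps/\eps^{4m_j}$ restricts to $c_jh_j(X_j)$ on the $j$-th line. The roots of $F_\eps$ and the point $x=\infty$ form a divisor which is \'etale over $T$ and avoids the nodes. Away from the nodes, $\mathcal C$ is therefore smooth over $T$, and its fibre at $0$ is the union of open subsets of $C_{F_0}$ and of the $C_{c_jh_j}$.

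Near the $j$-th node, $\mathcal B$ has equation $\xi\eta=\eps^4$, where $\xi=x-a_j$ and $\eta=1/X_j$. There $F_\eps$ is $\xi^{m_j}$ times a unit. Since $m_j$ is odd, $\mathcal C$ is obtained \'etale locally by adjoining $\xi^{1/4}$ and normalising. It has the equation $\xi^{1/4}\eta^{1/4}=\eps$. So exactly one point of $\mathcal C$ lies above this node, and it is a node of the fibre.

It follows that $\mathcal C\to T$ is semistable, and that the dual graph of its fibre at $0$ is a tree. Hence $\Pic^0_{\mathcal C/T}$ is an abelian scheme \cite[\S\S 9.2 and 9.4]{BLR}. The image of $1-\sigma$ is an abelian subscheme. Its fibre at $\eps\ne0$ is $P_{F_\eps}$, and its fibre at $0$ is $P_{F_0}\times\prod_jP_{c_jh_j}$. The latter has good reduction, so Lemma \ref{lem:open} gives the result.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm:local}}

We first build clusters of every odd size, adding two roots at a time.

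\begin{lemma}\label{lem:block}
Let $p$ be a prime and $m\ge1$ an odd integer. There are $a,b,c\in K_p^\times$, with $a\ne b$, such that the Prym variety attached to $c\,x^m(x-a)(x-b)$ has good reduction over $L_p$.
\end{lemma}

\begin{proof}
The Prym variety depends only on $m$ modulo $4$. There are three cases.
\begin{enumerate}[itemsep=0pt]
\item If $p$ is odd, we take $x^m(x^2-1)$ and apply Lemma \ref{lem:tame}.
\item If $p=2$ and $m\equiv1\pmod4$, we take $x^m(x^2-3x+3)$, which splits over $K_2=\Q_2(\sqrt{-3})$. Since $x(x^2-3x+3)=(x-1)^3+1$, Lemma \ref{lem:A} applies.
\item If $p=2$ and $m\equiv3\pmod4$, we use Lemma \ref{lem:B}. In the coordinate $X=(x-\sqrt q)/(x+\sqrt q)$, we have $\phi=-(41X-40)(40X-41)/X$. The polynomial $X^{m+1}\phi$ has the required shape.\qedhere
\end{enumerate}
\end{proof}

\begin{lemma}\label{lem:odd}
Let $p$ be a prime, $m\ge1$ an odd integer, and $c\in K_p^\times$. There is a monic separable polynomial $h$ of degree $m$, split over $K_p$, such that $P_{ch}$ has good reduction over $L_p$.
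\end{lemma}

\begin{proof}
We argue by induction on $m$. If $m=1$, then $P_{cx}=0$. Assume that the statement holds for $m$ and every $c$. Let $F_0=c'x^m(x-a)(x-b)$ be given by Lemma \ref{lem:block}. We apply Proposition \ref{prop:glue} at the points $0,a,b$. We take $h_2=h_3=x$, and we take for $h_1$ the polynomial provided by the induction hypothesis for the constant $c_1=c'ab$.

For small $\eps\in\Q_p^\times$, the polynomial $F_\eps$ is separable of degree $m+2$ and split over $K_p$, and $P_{F_\eps}$ has good reduction over $L_p$. Lemma \ref{lem:lead} then gives the statement for $m+2$ and every $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Put $m=n/2-1$, so that $m\equiv3\pmod4$. Consider
\[
F_0=(x^2-q)^m\bigl((x-s)^2-qt^2\bigr),\qquad\text{where}\quad
(s,t)=\begin{cases}(0,81)&\text{if }p=2,\\(1,1)&\text{if }p=3,\\(0,2)&\text{if }p\ge5.\end{cases}
\]
We first check that $P_{F_0}$ has good reduction over $L_p$.
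\begin{enumerate}[itemsep=0pt]
\item If $p=2$, then $F_0=(x^2-q)^{m+1}\phi$, and Lemma \ref{lem:B} applies.
\item If $p\ne2,q$, the four roots $\pm\sqrt q$ and $s\pm t\sqrt q$ have distinct reductions. For $p=3$, this holds because $q$ is not a square modulo $3$. Lemma \ref{lem:tame} applies.
\item If $p=q$, then $F_0(\sqrt q\,X)=q^{m+1}(X^2-1)^m(X^2-4)$. The constant $q^{m+1}$ is a fourth power and $q\ge5$, so Lemma \ref{lem:tame} applies again.
\end{enumerate}

We now use Proposition \ref{prop:glue}, with $c=1$, with the points
\[
a_1=\sqrt q,\qquad a_2=-\sqrt q,\qquad a_3=s+t\sqrt q,\qquad a_4=s-t\sqrt q,
\]
and with $h_3=h_4=x$. Lemma \ref{lem:odd} provides $h_1$, of degree $m$, for the constant $c_1\in K_p^\times$.

If $K_p=\Q_p$, we choose $h_2$ in the same way for $c_2$. Otherwise, we let $h_2$ be the conjugate of $h_1$ over $\Q_p$. In this case $c_2$ is the conjugate of $c_1$, and the conjugation of $K_p$ extends to a continuous automorphism of $L_p$. So $P_{c_2h_2}$ has good reduction over $L_p$ in both cases.

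For small $\eps\in\Q_p^\times$, the polynomial $F_\eps$ is monic and separable of degree $n$, and $P_{F_\eps}$ has good reduction over $L_p$. If $K_p\ne\Q_p$, its roots form $n/2$ conjugate pairs in $K_p$. If $K_p=\Q_p$, its roots lie in $\Q_p$, and we pair them arbitrarily. Every pair can be written as $s_j\pm t_j\sqrt q$ with $s_j,t_j\in\Q_p$. Hence $F_\eps=f_{u_p}$ for some $u_p\in U(\Q_p)$.
\end{proof}

\section{Properties of the monodromy representation}

Our aim in this section is to turn absolute simplicity into a condition at finitely many primes. We study the geometric monodromy of $\mathcal P$, and then specialise it. Much finer results on the monodromy are available \cite{Rai}, but we do not need them.

\subsection{Irreducibility}

Let $f\in\CC[x]$ be monic and separable of degree $n$. The eigenspaces of $\Z[i]$ give a decomposition $H^1(P_f,\CC)=V\oplus\overline V$, with $\dim V=g$. The braid group $B_n$ is the fundamental group of the space of such polynomials, and it acts on $V$. We use the following standard facts \cite[\S\S 3--5]{McM}.
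\begin{enumerate}[itemsep=0pt]
\item The representation $V$ is irreducible.
\item It preserves a non-degenerate Hermitian form of signature $(n/4-1,\,3n/4-1)$, up to order. These two numbers are the Hodge numbers of $V$. In particular, $\overline V\simeq V^\vee$.
\item Each standard generator of $B_n$ acts as a complex reflection of order $4$. That is, it is diagonalisable, with eigenvalues $1,\dots,1,\zeta$, where $\zeta\in\{i,-i\}$.
\end{enumerate}
Since $n\ge8$, the Hermitian form is indefinite.

\begin{lemma}\label{lem:mono}
Let $\Gamma\subset B_n$ be a subgroup of finite index. Then $V$ is an irreducible representation of $\Gamma$, and it is not isomorphic to $\overline V$. Consequently, $\Gamma$ has no non-zero invariant vector in $H_1(P_f,\Q)$, and its commutant in $\End H_1(P_f,\Q)$ has dimension $2$.
\end{lemma}

\begin{proof}
Let $G\subset\GL(V)$ be the Zariski closure of the image of $B_n$. The closure of the image of $\Gamma$ contains the identity component $G^0$, so it suffices to prove the first two claims for $G^0$. Let $\tau$ be the image of a standard generator.

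By Clifford's theorem, $V$ is the direct sum of its $G^0$-isotypic components, and $G$ permutes them transitively. Suppose that $\tau$ permutes $k\ge2$ of them cyclically. Then the eigenvalues of $\tau$ include a whole coset of the group of $k$-th roots of unity. The set $\{1,\zeta\}$ contains no such coset. So each generator preserves each component, and $V$ is isotypic.

We can thus write $V=V_1\otimes V_2$, where $G^0$ acts irreducibly on $V_1$ and trivially on $V_2$, and $\tau=\tau_1\otimes\tau_2$. The products of the eigenvalues of $\tau_1$ with those of $\tau_2$ form a matrix of rank one. All its entries are $1$, except for a single entry $\zeta$. This forces $\dim V_1=1$ or $\dim V_2=1$.

If $\dim V_1=1$, then $G^0$ consists of scalars. As $\det G$ is finite, $G$ is then finite, and it preserves a definite Hermitian form. This is impossible, because the invariant Hermitian form on an irreducible representation is unique up to a real scalar. Hence $V=V_1$ is irreducible under $G^0$.

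Finally, suppose that $V\simeq V^\vee$ as representations of $G^0$. Then $G^0$ preserves a non-degenerate bilinear form, unique up to a scalar, and $\tau$ multiplies this form by some $\mu\in\CC^\times$. The multiset of eigenvalues of $\tau$ is then stable under $\lambda\mapsto\mu/\lambda$. The only repeated eigenvalue is $1$, so $\mu=1$. This gives $\zeta=\zeta^{-1}$, a contradiction.
\end{proof}

\subsection{Specialisation}

\begin{proposition}\label{prop:simple}
Let $B/\Q$ be an abelian variety, and let $S_0$ be a finite set of primes. There are a point $u_*\in U(\Q)$ and a finite set $S_1$ of primes, disjoint from $S_0$, with the following properties.
\begin{enumerate}[itemsep=0pt]
\item The variety $P_{u_*}$ has good reduction at every $p\in S_1$.
\item If $u\in U(\Q)$ is $p$-adically close enough to $u_*$ for every $p\in S_1$, then
\[
\End(P_{u,\Qbar})=\Z[i]\qquad\text{and}\qquad\Hom(B_{\Qbar},P_{u,\Qbar})=0.
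\]
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a prime $\ell$. Let $\Pi$ be the image of the \'etale fundamental group of $U$ acting on the $\ell$-adic Tate module of $\mathcal P\times B$. It is a compact $\ell$-adic Lie group, so its Frattini subgroup is open \cite[\S 10.6]{SerMW}. In other words, $\Pi$ has a finite quotient $\Phi$ onto which no proper closed subgroup of $\Pi$ surjects.

Each $u\in U(\Q)$ gives a homomorphism $\rho_u:\operatorname{Gal}(\Qbar/\Q)\to\Pi$, defined up to conjugacy. Write $\overline\rho_u$ for its composite with $\Pi\to\Phi$. By Hilbert's irreducibility theorem, $\overline\rho_{u_*}$ is surjective for some $u_*\in U(\Q)$. By Chebotarev's theorem, there is a finite set $S_1$ of primes outside $S_0$, unramified for $\overline\rho_{u_*}$ and good for $P_{u_*}$, whose Frobenius elements represent every conjugacy class of $\Phi$.

By Krasner's lemma, the restriction of $\overline\rho_u$ to a decomposition group at $p$ is, up to conjugacy, a $p$-adically locally constant function of $u$. So if $u$ is close to $u_*$ at $S_1$, the image of $\overline\rho_u$ meets every conjugacy class. By Jordan's lemma it equals $\Phi$, and hence $\rho_u$ has image $\Pi$.

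Now $\Pi$ contains the image of $\pi_1(U(\CC))$. This is the pure braid group, which has finite index in $B_n$ and acts trivially on the Tate module of $B$. Homomorphisms over $\Qbar$ commute with an open subgroup of $\Pi$. Lemma \ref{lem:mono} therefore shows that $\Hom(B_{\Qbar},P_{u,\Qbar})=0$, and that $\End(P_{u,\Qbar})$ has rank at most $2$. This ring contains the maximal order $\Z[i]$, so it equals $\Z[i]$.
\end{proof}

\section{Everywhere good reduction over quadratic fields}

We now choose the parameter $u$ and prove the results stated in the introduction. We end by explaining where the congruence on the dimension comes from.

\subsection{Avoiding triple roots}

\begin{lemma}\label{lem:approx}
Let $S$ be a finite set of primes containing $q$ and all primes up to $2n$. For $p\in S$, let $\Omega_p\subset U(\Q_p)$ be non-empty and open. There is some $u\in\Z[1/S]^n$, lying in every $\Omega_p$, such that for every $p\notin S$ the reduction of $f_u$ modulo $p$ has a simple root in $\overline{\mathbb F}_p$ and no root of multiplicity at least $3$.
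\end{lemma}

\begin{proof}
After shrinking, each $\Omega_p$ is a product of $n$ discs. By the Chinese remainder theorem, we can choose any coordinate in $\Z[1/S]$ so that it lies in its discs, and has prescribed residues modulo finitely many primes outside $S$. All the choices below are made within these discs. Put
\[
Q_k=(x-s_k)^2-qt_k^2\qquad\text{and}\qquad R_k=Q_1\cdots Q_k.
\]
Since $\Omega_p\subset U(\Q_p)$, every $t_k$ is non-zero and every $R_k$ is separable.

We choose $(s_1,t_1)$ arbitrarily. Let $k\ge2$, and suppose that $R_{k-1}$ has no triple root modulo any $p\notin S$. Let $T$ be the finite set of primes outside $S$ dividing $\disc R_{k-1}$. Choose $t_k$ to be a unit at the primes of $T$, and let $T'$ be the finite set of primes outside $S$ dividing $t_k$.

Then choose $s_k$ so that $Q_k$ and $R_{k-1}$ are coprime modulo every $p\in T\cup T'$. This is possible, because the condition excludes at most $2\deg R_{k-1}<2n<p$ residues. Let $p\notin S$. Modulo $p$, one of the following holds.
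\begin{enumerate}[itemsep=0pt]
\item If $p\in T$, then $Q_k$ is separable and coprime to $R_{k-1}$.
\item If $p\in T'$, then $R_{k-1}$ is separable and coprime to $Q_k$.
\item If $p\notin T\cup T'$, then $Q_k$ and $R_{k-1}$ are both separable.
\end{enumerate}
In each case, $R_k$ has no triple root modulo $p$. It has a simple root in the first two cases. It has one in the third case too when $k\ge3$, since then $\deg R_{k-1}>\deg Q_k$. We conclude by taking $k=n/2\ge4$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{thm:main}
Let $g\equiv6\pmod8$ and $N$ be positive integers, and let $B/\Q$ be an abelian variety. There are an abelian variety $A/\Q$ of dimension $g$, and a squarefree integer $M_A\ge1$ coprime to $2N$, such that the following hold.
\begin{enumerate}[itemsep=0pt]
\item We have $\End(A_{\Qbar})=\Z[i]$ and $\Hom(B_{\Qbar},A_{\Qbar})=0$.
\item Let $F$ be a number field. Assume that $F(i)/F$ is unramified above $2$, and that every prime of $F$ dividing $M_A$ has even ramification index over $\Q$. Then $A$ has everywhere good reduction over $F$.
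\end{enumerate}
The hypotheses on $F$ hold for $F=\Q(\sqrt d)$ whenever $d\equiv3\pmod4$ is a squarefree multiple of $M_A$.
\end{theorem}

\begin{proof}
We use the family of \S\ref{sec:family}, with $n=g+2$ and with a prime $q\equiv5\pmod{24}$ not dividing $N$. Let $S_0$ be the set of primes which divide $qN$ or are at most $2n$. Let $u_*$ and $S_1$ be given by Proposition \ref{prop:simple}, and put $S=S_0\cup S_1$.

For $p\in S_0$, let $\Omega_p$ be a neighbourhood of the point $u_p$ of Theorem \ref{thm:local}. For $p\in S_1$, let $\Omega_p$ be a neighbourhood of $u_*$, small enough for Proposition \ref{prop:simple}. By Lemma \ref{lem:open}, we may assume that $P_u$ has good reduction over $L_p$ for all $p\in S$ and all $u\in\Omega_p$.

Choose $u$ by Lemma \ref{lem:approx}, and put $A=P_u$. The first property follows from Proposition \ref{prop:simple}. Let $M_A$ be the product of $q$ and of the primes $p\notin S$ dividing $\disc f_u$. It is coprime to $2N$. For $p\notin S$, the roots of $f_u$ lie in the ring of integers of $\Qu_p$. We obtain the following description of $A$.
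\begin{enumerate}[itemsep=0pt]
\item If $p\nmid2M_A$, then $A$ has good reduction at $p$. This follows from the choice of $\Omega_p$ if $p\in S$, and from Lemma \ref{lem:tame} otherwise.
\item If $p\mid M_A$, then $A$ has good reduction over $\Qu_p(\sqrt p)$. This follows from the choice of $\Omega_q$ if $p=q$, and from Theorem \ref{thm:twins} otherwise.
\item By the choice of $\Omega_2$, the variety $A$ has good reduction over $\Qu_2(i)$.
\end{enumerate}

Let $F$ be as in the statement, and let $v$ be a place above $p$. If $p=2$, then $i\in\breve F_v$. If $p\mid M_A$, then $p$ has even valuation in $\breve F_v$, and every unit of $\breve F_v$ is a square, so $\sqrt p\in\breve F_v$. Hence $A$ has good reduction at every finite place of $F$.

Finally, let $F=\Q(\sqrt d)$ with $d$ as in the statement. The primes dividing $M_A$ ramify in $F$. Moreover, $F(i)=F(\sqrt{-d})$ is unramified over $F$ above $2$, because $-d\equiv1\pmod4$.
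\end{proof}

Applying the theorem successively with $B=A_1\times\dots\times A_{j-1}$ gives an infinite sequence $A_1,A_2,\dots$ as in Theorem \ref{thm:intro}.

\begin{corollary}\label{cor:density}
Let $k\ge1$, and let $M$ be the least common multiple of $M_{A_1},\dots,M_{A_k}$. Among the real quadratic fields ordered by absolute discriminant, those over which $A_1,\dots,A_k$ all have everywhere good reduction have lower density at least
\[
\frac16\prod_{p\mid M}\frac1{p+1}.
\]
The same holds among the imaginary quadratic fields.
\end{corollary}

\begin{proof}
Fix a sign. The number of quadratic fields with discriminant of that sign, and of absolute value at most $X$, is asymptotic to $3X/\pi^2$. If $d\equiv3\pmod4$ is squarefree, then $\Q(\sqrt d)$ has discriminant $4d$. The number of such $d$ of the given sign, with $M\mid d$ and $|d|\le X/4$, is asymptotic to $\frac{X}{2\pi^2}\prod_{p\mid M}(p+1)^{-1}$.
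\end{proof}

\subsection{A necessary congruence}

\begin{proposition}\label{prop:necessary}
Let $A/\Q$ be an abelian variety, and let $\iota\in\End(A_{\Qbar})$ satisfy $\iota^2=-1$. Assume that $\Z[\iota]$ is Galois-stable, and that $\iota$ acts on the Lie algebra with eigenvalues $i$ and $-i$ of multiplicities $r_+\ne r_-$. If $A$ has everywhere good reduction over a quadratic field $F$, then $r_+\equiv r_-\pmod4$.
\end{proposition}

\begin{proof}
The trace of $\iota$ on the Lie algebra is $(r_+-r_-)i\ne0$. Hence the field of definition of $\iota$ is exactly $\Q(i)$, and complex conjugation sends $\iota$ to $-\iota$. The endomorphisms of an abelian variety with good reduction are defined over an unramified extension, so $F(i)/F$ is unramified above $2$. Thus $2$ has ramification index at most $2$ in $F(i)$, and $F(i)/\Q(i)$ is unramified above $2$.

The determinants over $\Q(\iota)\otimes\Q_\ell$ of the Tate modules of $A_{\Q(i)}$ come from an algebraic Hecke character $\psi$ of $\Q(i)$, with values in $\Q(\iota)\simeq\Q(i)$ (see \cite[Chapter II]{Rib} and \cite[Chapter III]{SerAb}). Up to exchanging $r_+$ and $r_-$, it satisfies
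\[
\psi\bigl((\alpha)\bigr)=\chi(\alpha)\,\alpha^{r_+}\overline\alpha^{\,r_-}
\]
for $\alpha$ coprime to its conductor, where $\chi$ is a Dirichlet character of $\Z[i]$. Since $A$ is defined over $\Q$, we have $\psi(\overline{\mathfrak a})=\overline{\psi(\mathfrak a)}$, and so $\chi(\overline\alpha)=\chi(\alpha)^{-1}$.

The character $\psi$ becomes unramified over $F(i)$. This extension of $\Q(i)$ has degree at most $2$, and it is unramified above $2$. Therefore $\chi^2=1$, the conductor of $\chi$ is odd, and $\chi(\overline\alpha)=\chi(\alpha)$. A character with these three properties is a product of Legendre symbols $\alpha\mapsto\bigl(\frac{\alpha\overline\alpha}{p}\bigr)$. In particular $\chi(i)=1$. Taking $\alpha=i$ in the formula for $\psi$ gives $i^{\,r_+-r_-}=1$.
\end{proof}

\begin{corollary}\label{cor:sharp}
Let $f\in\Q[x]$ be separable, of degree $4k>0$. If $P_f$ has everywhere good reduction over a quadratic field, then $k$ is even.
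\end{corollary}

\begin{proof}
The differentials $x^j\,dx/y$, for $0\le j\le k-2$, and $x^j\,dx/y^3$, for $0\le j\le3k-2$, form a basis of the regular differentials on $P_f$. Hence $\{r_+,r_-\}=\{k-1,3k-1\}$, and Proposition \ref{prop:necessary} gives $4\mid2k$.
\end{proof}

\end{document}
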